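\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}
\def\R{\mathbb{R}}
\def\e{\varepsilon}
\def\vp{\varphi}
\def\MD{\mathcal{D}}
\def\MT{\mathcal{T}}
\DeclareMathOperator{\dv}{div}
\newtheorem{theorem}{Theorem}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}

\title{Bistable entire solutions in cylinder-like domains:\\ a necessary and sufficient condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a bistable reaction-diffusion equation with Neumann conditions in a uniformly smooth domain having an end of bounded width. Pauthier proved that if this end converges exponentially fast to a straight cylinder, then a unique entire solution converges to the planar wave as $t\to-\infty$. We characterise the domains for which this conclusion holds: the measure of the cross section must converge, and the axial component of the normal must be of class $H^{-1/2}$ along the end. The condition does not depend on the non-linearity. When the axial component merely tends to zero, we still construct a unique incoming front and give matching upper and lower bounds on its drift. The main tool is a monotonicity formula whose boundary term vanishes in every domain.
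\end{abstract}

\tableofcontents

\section{Introduction}
This paper determines which channels allow a planar bistable wave to come in from infinity. We study the problem
\begin{equation}\label{pb}
\begin{cases}
u_t-\Delta u=f(u), & t\in\R,\ (x,y)\in\Omega,\\
\partial_\nu u=0, & t\in\R,\ (x,y)\in\partial\Omega,
\end{cases}
\end{equation}
where $(x,y)\in\R\times\R^N$, $N\geq1$, and $\nu=(\nu_x,\nu_y)$ is the outward unit normal. Solutions are always classical, with values in $[0,1]$. The function $f\in C^2([0,1])$ satisfies, for some $\theta\in(0,1)$,
\begin{gather*}
f(0)=f(\theta)=f(1)=0,\qquad f'(0)<0,\qquad f'(1)<0,\\
f<0\text{ on }(0,\theta),\qquad f>0\text{ on }(\theta,1),\qquad \int_0^1f>0.
\end{gather*}
By \cite{FM}, there is a unique pair $(c,\vp)$ such that
\[
\vp''+c\vp'+f(\vp)=0,\qquad \vp(-\infty)=1,\quad \vp(0)=\theta,\quad \vp(+\infty)=0,
\]
and it satisfies $c>0$ and $\vp'<0$. We ask when \eqref{pb} has a solution with
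\begin{equation}\label{planar}
\sup_{(x,y)\in\Omega}|u(t,x,y)-\vp(x-ct)|\longrightarrow0\qquad\text{as }t\to-\infty.
\end{equation}

\paragraph{Motivations}
Berestycki, Bouhours and Chapuisat \cite{BBC} obtained such a solution when $\Omega\cap\{x<0\}$ is a straight half-cylinder. Pauthier \cite[Theorem 1]{P} proved existence and uniqueness when a uniformly $C^3$ diffeomorphism $\vec\Phi(x,y)=(x,\Phi(x,y))$, with uniformly $C^3$ inverse, maps $\Omega$ onto a smooth cylinder $\R\times\omega^\infty$ and
\begin{equation}\label{exprate}
\|\vec\Phi-\mathrm{Id}\|_{C^2(\Omega\cap\{x<a\})}\leq Ce^{\kappa a}\qquad\text{for some }\kappa>0.
\end{equation}
He suggested that a slower rate might be enough, and that a very slow one might destroy the solution. We confirm both suggestions. We also show that the rate of convergence is not what decides the matter.

\paragraph{The domain}
Let $\omega(x)=\{y:(x,y)\in\Omega\}$ and $A(x)=|\omega(x)|$. Two hypotheses are in force everywhere.
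\begin{itemize}
\item[(H1)] $\Omega$ is open, connected and uniformly $C^{2,\alpha}$ for some $\alpha\in(0,1)$. That is, in a ball of fixed radius about any boundary point, it is up to a rotation the epigraph of a function whose $C^{2,\alpha}$ norm is at most a fixed constant.
\item[(H2)] For $x\leq0$ the sections $\omega(x)$ are non-empty and connected, and their diameters are uniformly bounded.
\end{itemize}
The sections need not converge, and for $x>0$ they may be unbounded or change topology. The domains of \cite{P} satisfy (H1) and (H2).

For each integer $j\geq1$ we set $S_j=\Omega\cap\{|x+j|<1\}$ and
\begin{equation}\label{beta}
\beta_j=\sup_\zeta\int_{\partial\Omega}\zeta\,\nu_x\,dS,\qquad\qquad B(s)=\sum_{1\leq j\leq s}\beta_j^2 .
\end{equation}
The supremum runs over all $\zeta\in C^1(\overline\Omega)$ with compact support in $\{|x+j|<1\}$ and $\|\zeta\|_{H^1(\Omega)}\leq1$. Thus $\beta_j$ is a local $H^{-1/2}$ norm of $\nu_x$. We shall meet two conditions:
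\begin{gather}
\sum_{j\geq1}\beta_j^2<\infty,\tag{Q}\label{Q}\\
\sup\{|\nu_x(x,y)|:(x,y)\in\partial\Omega,\ x\leq a\}\longrightarrow0\quad\text{as }a\to-\infty.\tag{F}\label{F}
\end{gather}
By Lemma \ref{geom} below, $\nu_x\in L^2(\partial\Omega\cap\{x<0\})$ implies \eqref{Q}, and \eqref{Q} implies \eqref{F}.

\paragraph{Results and organisation of the paper}
Our main result is the following criterion.

\begin{theorem}\label{main}
Problem \eqref{pb} has a solution satisfying \eqref{planar} if and only if \eqref{Q} holds and $A(x)$ has a limit as $x\to-\infty$. This solution is then unique, and it satisfies $u_t>0$.
\end{theorem}

To describe what happens when the criterion fails, we call an entire solution $u$ an \emph{incoming front} if there is a function $a(t)$, tending to $-\infty$ as $t\to-\infty$, with the following property. For every $\delta>0$ there are $R$ and $T$ such that, for $t\leq T$,
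\[
u\geq1-\delta\ \text{ where }x\leq a(t)-R,\qquad u\leq\delta\ \text{ where }x\geq a(t)+R .
\]

\begin{theorem}\label{exist}
Assume \eqref{F}. Up to time shifts, \eqref{pb} has exactly one incoming front $u$. It satisfies $u_t>0$, and there is a continuous function $X$ such that, as $t\to-\infty$,
\begin{equation}\label{shape}
X(t)\to-\infty,\qquad\sup_{(x,y)\in\Omega}|u(t,x,y)-\vp(x-X(t))|\to0 .
\end{equation}
\end{theorem}

\begin{theorem}\label{position}
Assume \eqref{F}, and let $u$ and $X$ satisfy \eqref{pb} and \eqref{shape}. As $t\to-\infty$, we have $X(t)/t\to c$, and
\[
Y(t):=X(t)-ct+\frac1c\log A(X(t))
\]
has a limit in $(-\infty,+\infty]$. There is $C>0$ such that, for all sufficiently negative $t$,
\begin{equation}\label{twosided}
C^{-1}B(|X(t)|)-C\leq Y(t)\leq C\,B(|X(t)|)+C .
\end{equation}
\end{theorem}

So the first-order effect of the geometry is the bounded shift $-c^{-1}\log A$. The second-order effect accumulates, and it always slows the front down.

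In the next statement, a \emph{tube} is a domain $\{|y|<r(x)\}$, where $\inf r>0$ and $r$ is bounded in $C^3(\R)$.

\begin{cor}\label{rates}
\begin{itemize}
\item[(i)] Theorem 1 of \cite{P} remains true if \eqref{exprate} is replaced by $\|\vec\Phi-\mathrm{Id}\|_{C^1(\Omega\cap\{x<a\})}=O(|a|^{-p})$ with $p>1/2$.
\item[(ii)] In a tube whose radius is monotone near $-\infty$, a solution satisfying \eqref{planar} exists, however slowly the radius converges.
\item[(iii)] Let $0<p\leq1/2$. In a tube with $r(x)=1+|x|^{-p}\sin2\pi x$ for $x\leq-2$, no solution satisfies \eqref{planar}. As $t\to-\infty$, $X(t)-ct$ lies between two positive multiples of $|t|^{1-2p}$ if $p<1/2$, and of $\log|t|$ if $p=1/2$.
\end{itemize}
\end{cor}

By (iii), the exponent $1/2$ in (i) is optimal.

Section \ref{sec2} proves Theorem \ref{exist} by comparison and compactness. Section \ref{sec3} proves Theorem \ref{position}. There the monotonicity formula of Lemma \ref{mono} expresses $Y$ through a dissipation integral, which we compare with $B$ from both sides. Section \ref{sec4} deduces Theorem \ref{main} and Corollary \ref{rates}.

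\paragraph{Bibliographical remarks}
The closest earlier result is that of \cite{P}. Incoming fronts are a variant of the transition fronts of Berestycki and Hamel \cite{BH}. Guo, Hamel and Sheng \cite{GHS} treated domains with several straight branches, and Yan, Sheng and Wang \cite{YSW} recently did so for combustion non-linearities. Guo \cite{G} allows curved branches, but assumes that each extended branch carries a front whose interface moves at constant speed. For asymptotically straight branches he obtains such a front from \cite{P}. Martens, L\"ober and Engel \cite{MLE} derived formally an equation of motion for fronts in corrugated channels.

Several of our tools are borrowed. The sub- and super-solutions are those of Fife and McLeod \cite{FM}, and their use for uniqueness follows Berestycki, Hamel and Matano \cite{BHM}. From \cite{P} we take the correction of barriers by the distance to the boundary, and the plan of splitting the solution and symmetrising the equation for the remainder. Exponentially weighted energies go back to \cite{FM}; see also \cite{GR,MN}. An, Henderson and Ryzhik \cite{AHR} introduced the shape defect $-u_x-P(u)$, with $P$ as below, and showed that its weighted $L^2$ norm decreases on the line. Our functional is theirs without the cross term. This makes it sensitive to the position of the front and monotone whatever the shape of the boundary. We have not found the resulting identity in the literature.

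\paragraph{Some preliminary material}
We write $\vp_a$ for the function $(x,y)\mapsto\vp(x-a)$, $e_1$ for the unit vector of the $x$-axis, and $C$ for constants which may change from line to line.

\subparagraph{The profile}
It is classical \cite{FM} that $\vp$ and $|\vp'|$ are comparable at $+\infty$ to $e^{\lambda\xi}$, where $\lambda=\frac12(-c-\sqrt{c^2-4f'(0)})<-c$. At $-\infty$, $1-\vp$ and $|\vp'|$ are comparable and decay exponentially. Hence
\begin{equation}\label{decay}
|\vp''|+|\vp'''|\leq C|\vp'|,\qquad \vp(\xi)+|\vp'(\xi)|\leq C\min(1,e^{-c\xi}).
\end{equation}
Define $P$ by $P(\vp)=-\vp'$ and $P(0)=P(1)=0$. It is Lipschitz on $[0,1]$. On $(0,1)$ it is positive and $C^1$, and
\begin{equation}\label{eqP}
PP'=cP-f .
\end{equation}

\subparagraph{Parabolic tools}
We extend $f$ to a $C^1$ function on $\R$, affine outside $[0,1]$. Truncating the distance to $\partial\Omega$ (see \cite[Section 14.6]{GT}) gives a function $h$, bounded in $C^2(\overline\Omega)$, with
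\[
0\leq h\leq1,\qquad \partial_\nu h=1 .
\]
We use the maximum principle in the following form. If $w$ is bounded above on $[s,T]\times\overline\Omega$, $w(s)\leq0$, $\partial_\nu w\leq0$, and $w_t-\Delta w\leq Cw$ wherever $w>0$, then $w\leq0$. To see this, compare $w$ with $\e e^{Lt}(\sqrt{1+x^2+|y|^2}+2h)$ for large $L$.

By (H1), the local H\"older and Schauder estimates \cite{LSU} hold up to the boundary with uniform constants. Thus, one unit of time after the initial time, $u_t$, $\nabla u$ and $\nabla^2u$ are uniformly bounded and uniformly H\"older continuous. Moreover $u$ and $u_t$ solve linear Neumann problems with the H\"older coefficients $f(u)/u$ and $f'(u)$. So every entire solution satisfies, for $q\in\overline\Omega$,
\begin{equation}\label{schauder}
(|\nabla u|+|u_t|+|\nabla u_t|)(t,q)\leq C\sup\{u(s,q'):t-1\leq s\leq t,\ |q'-q|\leq1\}.
\end{equation}

\subparagraph{Geometry of the end}
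\begin{lem}\label{geom}
(i) The sequence $(\beta_j)$ is bounded, $\beta_j\leq C\|\nu_x\|_{L^2(\partial\Omega\cap\{|x+j|<1\})}$, and \eqref{Q} implies \eqref{F}.

(ii) Assume \eqref{F}. Let $a_n\to-\infty$, $y_n\in\omega(a_n)$ and $\Omega_n=\Omega-(a_n,y_n)$. A subsequence of $\Omega_n$ converges locally in $C^2$ to $\R\times\omega_*$, where $\omega_*$ is a bounded connected $C^{2,\alpha}$ domain. For each $R$ and large $n$, there are diffeomorphisms from $[-R,R]\times\overline{\omega_*}$ onto $\overline{\Omega_n}\cap\{|x|\leq R\}$ which preserve $x$ and tend to the identity in $C^1$. In particular,
\begin{equation}\label{area}
\liminf_{a\to-\infty}A(a)>0,\qquad \lim_{a\to-\infty}\ \sup_{|s|\leq R}|A(a+s)-A(a)|=0 .
\end{equation}
\end{lem}

\begin{proof}
(i) Since $\int_{\partial\Omega}\zeta\nu_x=\int_\Omega\zeta_x$, we have $\beta_j\leq|S_j|^{1/2}\leq C$. The second bound follows from the trace inequality $\int_{\partial\Omega}\zeta^2=\int_\Omega\dv(\zeta^2\nabla h)\leq C\|\zeta\|_{H^1}^2$.

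If \eqref{F} fails, then $|\nu_x|\geq\e$ at a sequence of boundary points with $x\to-\infty$. By (H1), $\nu_x$ keeps its sign and $|\nu_x|\geq\e/2$ in balls of a fixed radius less than $1/2$ about these points. Bump functions supported in these balls show that $\beta_j$ does not tend to $0$.

(ii) By (H1) and the Arzel\`a--Ascoli theorem, a subsequence converges locally in $C^2$ to a non-empty, uniformly $C^{2,\alpha}$ open set. By \eqref{F}, $e_1$ is tangent to its boundary, so it has the form $\R\times\omega_*$. Fix $y_*\in\omega_*$. For large $n$ the set $\Omega_n$ contains $[-R,R]\times\{y_*\}$, so by (H2) the sets $\Omega_n\cap\{|x|\leq R\}$ stay in a fixed compact set. The boundaries of their sections are therefore normal graphs over $\partial\omega_*$, with heights tending to $0$ in $C^1([-R,R]\times\partial\omega_*)$. Extending these graphs to a collar of $\partial\omega_*$ gives the diffeomorphisms. Hence $\omega_*$ is connected. Finally \eqref{area} holds because $(a_n)$ was arbitrary.
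\end{proof}

\subparagraph{A monotonicity formula}
Set
\[
\MD[u]=(u_t-cP(u))^2+(u_t+cu_x)^2+c^2|\nabla_yu|^2 .
\]
This quantity vanishes on the planar waves, and
\begin{equation}\label{defect}
c^2|\nabla u+P(u)e_1|^2\leq2\MD[u].
\end{equation}

\begin{lem}\label{mono}
If $0<u<1$ and $u_t-\Delta u=f(u)$, then
\begin{equation}\label{identity}
\partial_t\Big[e^{c(x-ct)}\big(|\nabla u|^2+P(u)^2\big)\Big]-2\dv\big(e^{c(x-ct)}u_t\nabla u\big)=-e^{c(x-ct)}\MD[u].
\end{equation}
\end{lem}

\begin{proof}
After division by $e^{c(x-ct)}$, the left-hand side is
\[
-c^2|\nabla u|^2-c^2P^2+2u_t\,(PP'-\Delta u-cu_x).
\]
By \eqref{eqP}, $PP'-\Delta u=cP-u_t$. So this expression equals
\[
-c^2|\nabla u|^2-c^2P^2+2cPu_t-2u_t^2-2cu_tu_x=-\MD[u].\qedhere
\]
\end{proof}

Under the Neumann condition, the divergence term in \eqref{identity} has no flux through $\partial\Omega$.

\section{Incoming fronts: proof of Theorem \ref{exist}}\label{sec2}
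In this section we assume \eqref{F}. We write $w\in\MT(a,R,\delta)$ when
\[
\vp_{a-R}-\delta\leq w\leq\vp_{a+R}+\delta\quad\text{in }\Omega .
\]
Choose $\sigma>0$ and $\delta_1\in(0,1/4)$ such that $f'\leq-2\sigma$ outside $(2\delta_1,1-2\delta_1)$. Let $p_0$ be the minimum of $P$ on $[\delta_1,1-\delta_1]$, and set
\[
K=\frac{2(\sigma+\|f'\|_\infty)}{\sigma cp_0},\qquad \eta=\min\Big(\frac{cp_0}2,\frac1K\Big),\qquad\delta_0=\min\Big(\delta_1,\frac1K,\frac1{cK}\Big).
\]
The main step is a relaxation property far to the left.

\begin{prop}\label{relax}
For all $R\geq0$ and $\delta>0$ there exist $T\geq(R+2)/c$ and $L>0$ with the following property. If $u$ solves \eqref{pb} for $t>0$ and $u(0)\in\MT(a,R,\delta_0)$ with $a\leq-L$, then $\|u(T)-\vp_b\|_\infty\leq\delta$ for some $b$ with $|b-a-cT|\leq R+1$.
\end{prop}

\subsection{A preliminary result: sub- and super-solutions}
\begin{lem}\label{FMlem}
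Let $0\leq U\leq1$ satisfy $U_t-\Delta U=f(U)$ and $|U_t-cP(U)|\leq\eta$ for all $t\leq T+1$. Let $s<T$ and $0\leq\delta\leq\delta_0$. Then the functions
\[
U^\pm(t)=U\big(t\pm K\delta(1-e^{-\sigma(t-s)})\big)\pm\delta e^{-\sigma(t-s)}
\]
satisfy $\pm(U^\pm_t-\Delta U^\pm-f(U^\pm))\geq0$ for $s\leq t\leq T$.
\end{lem}

\begin{proof}
The quantity in question equals $\delta e^{-\sigma(t-s)}(K\sigma U_t-\sigma-f'(\tilde U))$, where $U$ is taken at the shifted time and $|\tilde U-U|\leq\delta$. If $\delta_1\leq U\leq1-\delta_1$, then $U_t\geq cp_0/2$, so $K\sigma U_t\geq\sigma+\|f'\|_\infty$. Otherwise $-f'(\tilde U)\geq2\sigma$ and $KU_t\geq-1$.
\end{proof}

\begin{lem}\label{barrier}
For each $T>0$ there is a function $\e_T$, tending to $0$ at $-\infty$, with the following property. If $u$ solves \eqref{pb} for $t>0$ and $u(0)\in\MT(a,R,\delta)$ with $R\geq0$ and $0\leq\delta\leq\delta_0$, then
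\[
u(t)\in\MT\big(a+ct,\ R+cK\delta,\ \delta e^{-\sigma t}+\e_T(a+R)\big)\qquad\text{for }0\leq t\leq T.
\]
\end{lem}

\begin{proof}
Let $\e$ be the supremum of $|\vp'(x-b)\nu_x|$ over $(x,y)\in\partial\Omega$ and $b\leq a+R+cT+1$. By \eqref{F} and the decay of $\vp'$, it tends to $0$ as $a+R\to-\infty$. Apply Lemma \ref{FMlem} with $s=0$, forming $U^+$ from $\vp_{a+R+ct}$ and $U^-$ from $\vp_{a-R+ct}$. Then $|\partial_\nu U^\pm|\leq\e$. With $\ell=\|f'\|_\infty+\|\Delta h\|_\infty$, the functions $U^\pm\pm\e e^{\ell t}(1+h)$ are a super- and a sub-solution of \eqref{pb}, boundary condition included. The claim follows with $\e_T(a+R)=2\e e^{\ell T}$.
\end{proof}

\subsection{Proof of Theorem \ref{exist} using Proposition \ref{relax}}
\paragraph{Convergence to the profile}
Let $u$ be an entire solution such that, for some $R\geq0$ and some $a(t)\to-\infty$,
\begin{equation}\label{trapped}
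u(t)\in\MT(a(t),R,\delta_0)\quad\text{for all sufficiently negative }t.
\end{equation}
Every incoming front has this property. We show that \eqref{trapped} implies \eqref{shape}, which in turn clearly implies that $u$ is an incoming front.

Apply Proposition \ref{relax} between the times $t-T$ and $t$, with $\delta$ arbitrary. It shows that $\inf_b\|u(t)-\vp_b\|_\infty\to0$ and that $u(t)\to0$ pointwise as $t\to-\infty$. So we can choose numbers $X(-n)\to-\infty$ with $\|u(-n)-\vp_{X(-n)}\|_\infty\to0$. By Lemma \ref{barrier},
\[
\sup_{0\leq\tau\leq1}\|u(-n+\tau)-\vp_{X(-n)+c\tau}\|_\infty\to0 .
\]
Taking $\tau=1$ and evaluating at $x=X(1-n)$, we get $X(1-n)-X(-n)\to c$. The piecewise affine interpolation $X$ therefore satisfies \eqref{shape}.

Lemma \ref{barrier} now gives, as $t\to-\infty$,
\begin{equation}\label{short}
\sup_{0\leq\tau\leq1}\|u(t+\tau)-\vp_{X(t)+c\tau}\|_\infty\to0 .
\end{equation}
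Since $u_t$ and $\nabla u$ are uniformly H\"older continuous, interpolation yields
\begin{equation}\label{deriv}
\|u_t+c\vp'(x-X(t))\|_\infty+\|\nabla u-\vp'(x-X(t))e_1\|_\infty\to0 .
\end{equation}

\paragraph{Existence}
Take $T$ and $L$ from Proposition \ref{relax} with $R=0$ and $\delta=\delta_0/2$. For $n>L$, let $u_n$ solve the Cauchy problem with $u_n(0)=\vp_{-n}$. Iterating the proposition, we find numbers $b^n_0=-n,\ b^n_1,\dots,b^n_{i_n}$ with
\[
\|u_n(iT)-\vp_{b^n_i}\|_\infty\leq\delta_0/2,\qquad1\leq b^n_{i+1}-b^n_i\leq cT+1,
\]
where $i_n$ is the first index for which $b^n_i>-L$. Then $i_n\to\infty$. Along a subsequence, $u_n(\cdot+i_nT)$ converges locally to an entire solution $u$, and for each $i\geq1$ the bounded sequence $b^n_{i_n-i}$ converges to some $a_i\leq-L-i+1$. We have $\|u(-iT)-\vp_{a_i}\|_\infty\leq\delta_0/2$. By Lemma \ref{barrier}, $u(-iT+t)\in\MT(a_i+ct,1,\delta_0)$ for $0\leq t\leq T$ and large $i$. Thus \eqref{trapped} holds.

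\paragraph{Uniqueness and monotonicity}
Let $u$ and $\tilde u$ be incoming fronts, with continuous positions $X$ and $\tilde X$. By the strong maximum principle and the Hopf lemma, they take their values in $(0,1)$. By \eqref{deriv}, there is $T$ such that $|u_t-cP(u)|\leq\eta$ for $t\leq T+1$. We apply Lemma \ref{FMlem} to $U=u$, for which $\partial_\nu U^\pm=0$, and recall that $u_t$ is bounded. For any entire solution $w$, any $s<T$, any $\delta\in[0,\delta_0]$ and either sign, we obtain
\begin{equation}\label{stable}
\pm(w(s)-u(s))\leq\delta\quad\Longrightarrow\quad\pm(w(t)-u(t))\leq C\delta\ \text{ for }s\leq t\leq T,
\end{equation}
with $C$ independent of $s$.

Choose $s_n,\tilde s_n\to-\infty$ with $X(s_n)=\tilde X(\tilde s_n)$, and put $\tau_n=\tilde s_n-s_n$. By \eqref{shape} and \eqref{stable},
\[
\sup_{s_n\leq t\leq T}\|\tilde u(t+\tau_n)-u(t)\|_\infty\to0 .
\]
If a subsequence of $\tau_n$ tended to $-\infty$, the choice $t=T$ would give $u(T)\equiv0$. If one tended to $+\infty$, the choice $t=-\tau_n$ would give $\tilde u(0)\equiv0$. So a subsequence converges to some $\tau$. Then $\tilde u(t+\tau)=u(t)$ for $t\leq T$, and hence for all $t$.

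For $0<\tau\leq1$, \eqref{short} gives $u(s+\tau)\geq u(s)-o(1)$ as $s\to-\infty$. By \eqref{stable} and comparison, $u(\cdot+\tau)\geq u$. Thus $u_t\geq0$. In view of \eqref{deriv}, the strong maximum principle and the Hopf lemma give $u_t>0$.\qed

\subsection{The straight cylinder}
The next rigidity property is known (see \cite{BH}). Lemma \ref{mono} gives a short proof.

\begin{lem}\label{liouville}
Let $\omega_*$ be a bounded connected $C^{2,\alpha}$ domain, and let $U$ be an entire solution of \eqref{pb} in $\R\times\omega_*$ with $\vp_{ct-R}\leq U(t)\leq\vp_{ct+R}$ for all $t$. Then $U(t)=\vp_{ct+b}$ for some constant $b\in[-R,R]$.
\end{lem}

\begin{proof}
By \eqref{decay} and \eqref{schauder}, we may integrate \eqref{identity} over the cylinder, and $\int e^{c(x-ct)}(|\nabla U|^2+P(U)^2)$ is bounded in $t$. So $\int e^{c(x-ct)}\MD[U]$ tends to $0$ along a sequence $t_n\to-\infty$. Along a subsequence, $U(t_n,x+ct_n,y)$ converges locally in $C^1$ to a function $U_*$ with values in $(0,1)$. The bounds on $U$ make the convergence uniform. By \eqref{defect}, $\nabla U_*=-P(U_*)e_1$, so $U_*=\vp_b$ with $|b|\leq R$. Now apply Lemma \ref{FMlem} to the solution $\vp_{ct+b}$, with $s=t_n$ and $\delta=\|U(t_n)-\vp_{ct_n+b}\|_\infty$, compare with $U$, and let $n\to\infty$.
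\end{proof}

\subsection{Conclusion of the proof of Proposition \ref{relax}}
Suppose that the proposition fails for some $R$ and $\delta$. For each large integer $n$ there is then a counterexample $(u_n,a_n)$ with $T=n$, and we may take $a_n$ so negative that $a_n+cn\leq-n$ and $\e_{2n}(a_n+R)\leq1/n$. Pick $y_n\in\omega(a_n+cn)$ and set
\[
U_n(t,x,y)=u_n(n+t,\ x+a_n+cn,\ y+y_n).
\]
By Lemma \ref{barrier}, for $|t|\leq n$,
\begin{equation}\label{Un}
\vp_{ct-R-1}-\delta_0e^{-\sigma(n+t)}-\tfrac1n\leq U_n(t)\leq\vp_{ct+R+1}+\delta_0e^{-\sigma(n+t)}+\tfrac1n .
\end{equation}
By Lemma \ref{geom} and the parabolic estimates, a subsequence converges to an entire solution in a straight cylinder. By Lemma \ref{liouville}, the limit is $\vp_{ct+b}$ with $|b|\leq R+1$. Thus $U_n(0)-\vp_b\to0$ uniformly on each set $\{|x|\leq R'\}$. Outside this set, \eqref{Un} makes the difference small when $R'$ and $n$ are large. So $\|U_n(0)-\vp_b\|_\infty\to0$, which contradicts the choice of $u_n$.\qed

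\section{The position of the front: proof of Theorem \ref{position}}\label{sec3}
Two functions $X$ satisfying \eqref{shape} differ by $o(1)$. By \eqref{area} and the boundedness of $(\beta_j)$, it is enough to prove the theorem for one of them. Translating $\Omega$ by an integer multiple of $e_1$ changes $Y$ by a constant and $B$ by a bounded amount. By Lemma \ref{geom}, we may therefore assume that in the region $x\leq2$ hypothesis (H2) holds, $|\nu_x|\leq1/2$, $A$ is bounded away from $0$, and the slabs of unit length have uniformly bounded diameter and lateral area. Set
\[
\Omega^-=\Omega\cap\{x<0\},\qquad\Gamma=\partial\Omega\cap\{x<0\},\qquad\Sigma=\{0\}\times\omega(0).
\]
Integrals and norms are taken over the Lipschitz domain $\Omega^-$ unless stated otherwise. We write $\xi=x-X(t)$, and functions of one variable such as $\vp$ are evaluated at $\xi$. We work for $t\leq T$, and decrease $T$ finitely many times without comment. Let
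\[
I(t)=\int e^{c\xi}\big(|\nabla u|^2+P(u)^2\big),\qquad D(t)=\int e^{c\xi}\,\MD[u].
\]

\begin{prop}\label{dissip}
The function $X$ in \eqref{shape} can be chosen in $C^1((-\infty,T])$, with $X'(t)\to c$ as $t\to-\infty$. Moreover, for $t\leq T$,
\begin{gather}
u+|\nabla u|+|u_t|+|\nabla u_t|\leq C\min(1,e^{-c\xi})\quad\text{in }\Omega^-,\label{tail}\\
C^{-1}B(|X(t)|)-C\leq\int_t^TD(s)\,ds\leq C\,B(|X(t)|)+C.\label{Dbounds}
\end{gather}
\end{prop}

\subsection{Proof of Theorem \ref{position} using Proposition \ref{dissip}}
Since $X'\to c$, we have $X(t)/t\to c$, and $e^{cX}$ is integrable on $(-\infty,T]$. By \eqref{tail} we may integrate \eqref{identity} over $\Omega^-$. The only boundary term comes from $\Sigma$, where $\xi=-X$, and $\int_\Sigma e^{c\xi}u_tu_x=O(e^{cX})$. Hence
\begin{equation}\label{logder}
\frac d{dt}\big[c(X-ct)+\log I\big]=\frac{-D+O(e^{cX})}{I}.
\end{equation}
The integrand of $I$ is at most $Ce^{-c|\xi|}$. By \eqref{shape}, \eqref{area} and \eqref{deriv},
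\[
I(t)=2A(X(t))\int_\R e^{cs}\vp'(s)^2\,ds+o(1).
\]
In particular $I$ lies between two positive constants. Integrating \eqref{logder}, we find a constant $Y_0$ such that
\[
Y(t)=Y_0+\frac1c\int_t^T\frac{D(s)}{I(s)}\,ds+o(1)\qquad\text{as }t\to-\infty .
\]
As $D\geq0$, the right-hand side has a limit in $(-\infty,+\infty]$. Estimate \eqref{twosided} follows from \eqref{Dbounds}.\qed

\subsection{Splitting of the problem}
Let $k(\xi)=e^{c\xi}\vp'(\xi)$ and $\psi(\xi)=e^{c\xi/2}\vp'(\xi)$. Since $\lambda<-c$, both $k$ and $k'$ are integrable on $\R$. Let $X_0$ be a continuous function satisfying \eqref{shape}, and put
\[
J(t,a)=\int k(x-a)\,(u(t)-\vp_a).
\]
Then $J$ is $C^1$, $J(t,X_0(t))\to0$, and
\[
\partial_aJ=\int\psi(x-a)^2-\int k'(x-a)\,(u(t)-\vp_a).
\]
The first integral is bounded away from $0$ for $a\leq0$. The second is $O(|a-X_0(t)|)+o(1)$. So for a small $r_0>0$, $\partial_aJ$ has a positive lower bound on $\{t\leq T,\ |a-X_0(t)|\leq r_0\}$. It follows that $J(t,\cdot)$ has a unique zero $X(t)$ in this range, that $X-X_0\to0$, and that $X$ is $C^1$. By \eqref{deriv},
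\[
X'=-\frac{\int ku_t}{\partial_aJ}\longrightarrow c .
\]
From now on we use this function $X$, and we assume $c/2\leq X'\leq2c$ and $X\leq-3$. Set
\[
v=u-\vp(\xi),\qquad z=e^{c\xi/2}v .
\]
Then $\|v(t)\|_\infty\to0$ and, with time derivatives taken at fixed $(x,y)$,
\begin{equation}\label{eqv}
\begin{cases}
v_t=\Delta v+f(u)-f(\vp)+(X'-c)\vp'&\text{in }\Omega^-,\\
\partial_\nu v=-\vp'\nu_x&\text{on }\Gamma,\\
\int kv=\int\psi z=0.
\end{cases}
\end{equation}

\subsection{Estimates on the tail and on the boundary terms}
\paragraph{Proof of \eqref{tail}}
Let $G(x)=e^{-cx}+M$ and $\bar u=e^{cX(t)}G(x)(1+\e h)$, where $M>0$ and $0<\e\leq1$. Since $|G'|\leq cG$ and $G''\leq c^2G$,
\[
\bar u_t-\Delta\bar u\geq(cX'-c^2-C\e)\,\bar u,
\]
with $C$ independent of $M$. We fix $\e$ and $T$ so that the right-hand side is at least $-2\sigma\bar u$. On $\partial\Omega$,
\[
e^{-cX}\partial_\nu\bar u\geq\e(e^{-cx}+M)-2c|\nu_x|e^{-cx}.
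\]
By \eqref{F}, this is non-negative on all of $\partial\Omega$ if $M$ is large.

Choose $R$ such that $u\leq2\delta_1$, and hence $f(u)\leq-2\sigma u$, whenever $\xi\geq R$ and $t\leq T$. For $s<T$, the function $w=u-e^{cR}\bar u-e^{-2\sigma(t-s)}$ is negative at $t=s$ and where $\xi\leq R$. Elsewhere it satisfies $w_t-\Delta w\leq-2\sigma w$. So $w\leq0$ on $[s,T]\times\Omega$. Letting $s\to-\infty$ gives $u\leq Ce^{-c\xi}$ for $x\leq2$. Now \eqref{tail} follows from \eqref{schauder}.\qed

\medskip
By \eqref{decay}, the functions $v$, $\nabla v$, $v_t$ and $\nabla v_t$ are also $O(\min(1,e^{-c\xi}))$. This justifies the differentiations and integrations by parts below. It also shows that every term they produce on $\Sigma$ is $O(e^{cX})$.

\paragraph{The terms on $\Gamma$}
Define $\rho(t)\geq0$ by
\[
\rho(t)^2=\sum_{j\geq1}e^{-c|j+X(t)|}\beta_j^2 .
\]
Since $X'\geq c/2$ and $(\beta_j)$ is bounded,
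\begin{equation}\label{intrho}
\int_t^T\rho^2\,ds\leq\frac2c\sum_{j\geq1}\beta_j^2\int_{X(t)}^0e^{-c|j+a|}\,da\leq C\,B(|X(t)|)+C .
\end{equation}

\begin{lem}\label{bdry}
For $t\leq T$,
\begin{gather*}
\Big|\int_\Gamma kv\,\nu_x\Big|+\Big|\int_\Gamma k'v\,\nu_x\Big|\leq C\rho\|z\|_{H^1}+Ce^{cX},\\
\Big|\int_\Gamma k\vp'\nu_x\Big|\leq C\rho+Ce^{cX}.
\end{gather*}
\end{lem}

\begin{proof}
Each integral has the form $\int_\Gamma gw\,\nu_x$, with $g\in\{\psi,e^{-c\xi/2}k'\}$ and $w\in\{z,\psi\}$. All these functions and their gradients are $O(e^{-c|\xi|/2})$. Take a non-negative $\chi\in C_c^\infty(-1,1)$ with $\sum_{j\in\mathbb Z}\chi(x+j)=1$. The function $1-\sum_{j\geq1}\chi(x+j)$ vanishes for $x\leq-1$, so it contributes $O(e^{cX})$. By \eqref{beta}, the rest is at most
\[
\sum_{j\geq1}\beta_j\|\chi(x+j)gw\|_{H^1}\leq C\sum_{j\geq1}\beta_je^{-c|j+X|/2}\|w\|_{H^1(S_j)}\leq C\rho\|w\|_{H^1}.\qedhere
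\]
\end{proof}

\subsection{Equation for the shift}
Differentiating $\int kv=0$ gives $\int kv_t=X'\int k'v$. We multiply \eqref{eqv} by $k$ and integrate by parts:
\[
(X'-c)\int\psi^2=\int k'(X'v+v_x)-\int k\,(f(u)-f(\vp))+\int_\Gamma k\vp'\nu_x+O(e^{cX}).
\]
The Cauchy--Schwarz inequality and Lemma \ref{bdry} yield
\begin{equation}\label{speed}
|X'-c|\leq C\big(\|z\|_{H^1}+\rho+e^{cX}\big).
\end{equation}

\subsection{Equation for the remainder}
Let $V=c^2/4-f'(\vp)$, so that $\psi''=V\psi$.

\begin{lem}\label{coercive}
There is $\gamma>0$ such that, for all sufficiently negative $a$ and all $w\in H^1(\Omega^-)$ with $\int\psi(x-a)w=0$,
\[
\int|\nabla w|^2+V(x-a)w^2\geq2\gamma\|w\|_{H^1}^2 .
\]
\end{lem}

\begin{proof}
Write $V=V_1-V_2$, where $V_2=\max(f'(\vp),0)$ has compact support and $V_1\geq c^2/4$. If the lemma is false, there are $a_n\to-\infty$ and functions $w_n$ satisfying the constraint such that
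\[
\int|\nabla w_n|^2+V_1(x-a_n)w_n^2=1,\qquad\liminf_{n\to\infty}\int V_2(x-a_n)w_n^2\geq1 .
\]
We translate the $w_n$ and transport them by the diffeomorphisms of Lemma \ref{geom}. On bounded parts of $\R\times\omega_*$, a subsequence converges weakly in $H^1$ and strongly in $L^2$ to some $w\in H^1(\R\times\omega_*)$. With integrals now over $\R\times\omega_*$,
\[
\int|\nabla w|^2+V_1w^2\leq1\leq\int V_2w^2,\qquad\int\psi w=0 .
\]
The constraint passes to the limit because $\psi\in L^2(\R)$ and $(w_n)$ is bounded in $L^2$. The function $m=\psi'/\psi$ is bounded and $V=m'+m^2$. An integration by parts in $x$ gives
\[
0\geq\int|\nabla w|^2+Vw^2=\int|\nabla w-mw\,e_1|^2 .
\]
Since $\omega_*$ is connected, $w$ is a multiple of $\psi$. The constraint forces $w=0$, which contradicts $\int V_2w^2\geq1$.
\end{proof}

\begin{lem}\label{energy}
For $t\leq T$,
\[
\int_t^T\Big(\|z\|_{H^1}^2+\|e^{c\xi/2}v_t\|_{L^2}^2\Big)ds\leq C\,B(|X(t)|)+C .
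\]
\end{lem}

\begin{proof}
We multiply \eqref{eqv} by $e^{c\xi}v$ and integrate. The term containing $X'-c$ vanishes, because $\int kv=0$. We have $e^{c\xi}(|\nabla v|^2+cvv_x)=|\nabla z|^2-\frac{c^2}4z^2$ and $f(u)-f(\vp)=f'(\vp)v+O(v^2)$. Therefore
\[
\frac12\frac d{dt}\int z^2+\int\Big[|\nabla z|^2+\Big(V+\frac c2(X'-c)+O(|v|)\Big)z^2\Big]=-\int_\Gamma kv\,\nu_x+O(e^{cX}).
\]
Recall that $X'-c$ and $\|v\|_\infty$ tend to $0$. Lemmas \ref{bdry} and \ref{coercive} and Young's inequality give
\[
\frac12\frac d{dt}\int z^2+\gamma\|z\|_{H^1}^2\leq C(\rho^2+e^{cX}).
\]
Since $\int z^2$ is bounded, the estimate for $z$ follows from \eqref{intrho}.

To estimate $v_t$, we introduce the bounded function
\[
H(t)=\frac12\int e^{c\xi}|\nabla v|^2+\int_\Gamma kv\,\nu_x .
\]
We multiply \eqref{eqv} by $e^{c\xi}v_t$ and integrate. The boundary term $\int_\Gamma kv_t\nu_x$ is absorbed in $H'$, and we get
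\begin{align*}
H'+\int e^{c\xi}v_t^2={}&\int e^{c\xi}v_t\big[f(u)-f(\vp)+(X'-c)\vp'-cv_x\big]\\
&-\frac{cX'}2\int e^{c\xi}|\nabla v|^2-X'\int_\Gamma k'v\,\nu_x+O(e^{cX}).
\end{align*}
By Young's inequality, \eqref{speed} and Lemma \ref{bdry},
\[
H'+\frac12\int e^{c\xi}v_t^2\leq C\big(\|z\|_{H^1}^2+\rho^2+e^{cX}\big).
\]
Integrating in time completes the proof.
\end{proof}

\subsection{Conclusion of the proof of Proposition \ref{dissip}}
Only \eqref{Dbounds} remains to be proved.

\paragraph{Upper bound}
We have $u_t=v_t-X'\vp'$ and $P(u)=-\vp'+O(|v|)$. Hence
\begin{gather*}
u_t-cP(u)=v_t-(X'-c)\vp'+O(|v|),\\
u_t+cu_x=v_t+cv_x-(X'-c)\vp',\qquad\nabla_yu=\nabla_yv .
\end{gather*}
It follows that $D\leq C(\|e^{c\xi/2}v_t\|_{L^2}^2+\|z\|_{H^1}^2+|X'-c|^2)$. We conclude by \eqref{intrho}, \eqref{speed} and Lemma \ref{energy}.

\paragraph{Lower bound}
On $\{|\xi|\leq2\}$ the function $u$ stays in a fixed compact subset of $(0,1)$. There the vector field
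\[
W=e_1+\frac{\nabla u}{P(u)}
\]
is uniformly bounded, and the Neumann condition gives $W\cdot\nu=\nu_x$. By \eqref{eqP}, $\Delta u=u_t-cP+PP'$, so
\[
\dv W=\frac{u_t-cP(u)}{P(u)}+P'(u)\big(2W\cdot e_1-|W|^2\big).
\]
Together with \eqref{defect}, this gives $|W|^2+|\dv W|^2\leq C\MD[u]$ on $\{|\xi|\leq2\}$.

Let $s\leq T$ and $j$ satisfy $|X(s)+j|\leq1/2$. Then $S_j\subset\{|\xi|\leq2\}$ at time $s$. Every $\zeta$ admissible in \eqref{beta} satisfies
\[
\int_{\partial\Omega}\zeta\,\nu_x=\int_{S_j}\big(W\cdot\nabla\zeta+\zeta\dv W\big)\leq C\,D(s)^{1/2}.
\]
Thus $\beta_j^2\leq CD(s)$. For $|X(T)|+\frac12\leq j\leq|X(t)|-\frac12$, the sets $\{s:|X(s)+j|<1/2\}$ are disjoint subintervals of $[t,T]$ of length at least $1/(2c)$. We integrate over them and sum. The number of omitted indices $j\leq|X(t)|$ is bounded, and so is $(\beta_j)$. This gives the lower bound.\qed

\section{The criterion: proofs of Theorem \ref{main} and Corollary \ref{rates}}\label{sec4}
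\subsection{Proof of Theorem \ref{main}}
Assume that \eqref{Q} holds and that $A$ has a limit. By Lemma \ref{geom}, \eqref{F} holds and the limit is positive. Let $u$ be the incoming front of Theorem \ref{exist}. By Theorem \ref{position}, $Y$ has a finite limit, and hence so does $X(t)-ct$. Exactly one time shift of $u$ therefore satisfies \eqref{planar}. Any solution satisfying \eqref{planar} is an incoming front, so uniqueness and monotonicity follow from Theorem \ref{exist}.

Conversely, let $u$ satisfy \eqref{planar}. Since $\nabla^2u$ is bounded, interpolation gives $\nabla u-\vp'(x-ct)e_1\to0$ uniformly on $\overline\Omega$. At the boundary points with $x=ct$, the Neumann condition then shows that $\vp'(0)\nu_x\to0$ uniformly. So \eqref{F} holds, and Theorem \ref{position} applies with $X(t)=ct$. Here $Y(t)=c^{-1}\log A(ct)$, which is bounded near $-\infty$ by (H2) and \eqref{area}. The lower bound in \eqref{twosided} gives \eqref{Q}. Since $Y$ has a limit, so does $A$.\qed

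\subsection{Proof of Corollary \ref{rates}}
In case (i), $A(x)\to|\omega^\infty|$ and $|\nu_x|\leq C|\partial_x\Phi|=O(|x|^{-p})$. In case (ii), $r$ has a limit and $|\nu_x|\leq|r'|$, where $r'$ is bounded and integrable near $-\infty$. In both cases $\nu_x\in L^2(\partial\Omega\cap\{x<0\})$, and we apply Lemma \ref{geom} and Theorem \ref{main}.

In case (iii), \eqref{F} holds, and Lemma \ref{geom} gives $\beta_j\leq Cj^{-p}$. Take $\zeta(x)=-\chi(x+j)\cos2\pi x$, with $\chi$ as in the proof of Lemma \ref{bdry}. For $|x+j|<1$ we have $A'(x)=c_Nj^{-p}(\cos2\pi x+o(1))$ as $j\to\infty$, with $c_N>0$. So for large $j$,
\[
\int_{\partial\Omega}\zeta\,\nu_x=\int_\R\zeta'A=-\int_\R\zeta A'\geq C^{-1}j^{-p}.
\]
As $\|\zeta\|_{H^1(\Omega)}$ is bounded, $\beta_j$ is comparable to $j^{-p}$. The conclusion follows from Theorems \ref{main} and \ref{position}.\qed

\section*{Remarks and questions}
\begin{itemize}
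\item A limit cylinder need not exist. Theorem \ref{main} gives a solution satisfying \eqref{planar} in a strip $\{|y-g(x)|<1\}$ with $g(x)=(1+x^2)^{q/2}$ and $0<q<1/2$.
\item Suppose that \eqref{Q} holds but $A$ has no limit. By Theorem \ref{position} and \eqref{area}, one time shift of the incoming front is uniformly asymptotic to $\vp(x-ct+c^{-1}\log A(ct))$ as $t\to-\infty$.
\item The bounded width in (H2) is needed for Lemma \ref{coercive}. We do not know the right criterion for ends whose width grows without bound.
\item Lemma \ref{mono} uses that $f$ does not depend on $x$. We make no claim about the one-dimensional heterogeneous model which is also studied in \cite{P}.
\end{itemize}

\end{document}
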